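\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wG}{\widetilde G}
\newcommand{\ws}{\widetilde\sigma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Class groups of large rank and sets of lengths]{Sets of lengths and the characterization of class groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, class groups, sets of lengths, zero-sum sequences, cross numbers}
\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}

\begin{abstract}
Let $H$ be a Krull monoid with finite class group $G$ and with prime divisors in all classes. It is conjectured that the system $\mathcal L(H)$ of sets of lengths determines $G$ as soon as the Davenport constant of $G$ is at least four. This is known for groups of rank at most two and for homocyclic groups. We prove the conjecture for all groups $C_{n_1}^{s_1}\oplus\ldots\oplus C_{n_t}^{s_t}$ with $1<n_1\mid\ldots\mid n_t$ and $s_t\ge n_t^{ct}$, where $c$ is an absolute constant and $s_1,\ldots,s_{t-1}$ are arbitrary. Without any assumption on $s_t$, we show that $\mathcal L(H)$ determines all invariant factors of $G$ except possibly the $n_t^{ct}$ largest ones. In particular, the conjecture holds for all sufficiently large powers of any finite abelian group, and for almost all groups of any given exponent.
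\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $H$ be a commutative Krull monoid with finite class group $G$ and with prime divisors in all classes, for instance the monoid of nonzero integers of an algebraic number field. The set of lengths $\mathsf L(a)$ of an element $a\in H$ consists of all $k$ such that $a$ is a product of $k$ irreducible elements, and $\mathcal L(H)$ denotes the system of all these sets. This system coincides with the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$ (\cite[Section 3.4]{GHK}). Thus the class group determines the sets of lengths.

Narkiewicz asked to what extent, conversely, the arithmetic determines the class group (\cite[Problem 32]{Na74}). The form of this question which is still open is known as the Characterization Problem (\cite[Section 7.3]{GHK}). We write $\mathsf D(G)$ for the Davenport constant of $G$.

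\begin{enumerate}
\item[] {\it Let $G$ be a finite abelian group with $\mathsf D(G)\ge 4$. Is every abelian group $G'$ with $\mathcal L(G')=\mathcal L(G)$ isomorphic to $G$?}
\end{enumerate}

If the answer is positive, we say that $G$ is {\it characterized by its sets of lengths}. It is conjectured that this is always the case (\cite{Ge16}). Building on \cite{Sc09, BGGP}, Geroldinger and Schmid proved the conjecture for groups of rank at most two (\cite{GS19}). After a series of partial results (\cite{GZ17, Zh18a, Zh18b}), Zhong recently proved it for all homocyclic groups $C_n^r$ (\cite{Zh26}). It also holds for the groups $C_2^2\oplus C_{2n}$ (\cite{Sc11}) and for groups with $\mathsf D(G)\le 11$ (\cite{GZ17}).

All groups in this list have at most two distinct invariant factors, and they are identified by a few numerical invariants of $\mathcal L(G)$. A general group depends on arbitrarily many parameters, and the natural invariants, such as the Davenport constant and the cross number, are unknown for it. Even the formula for $\mathsf D(C_n^r)$ which had been expected for decades turned out to be false (\cite{GGWZ}). In this paper we read off the invariant factors from $\mathcal L(G)$ one at a time, starting with the smallest. Our main result is the following.

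\begin{theorem} \label{1.1}
There is an absolute constant $c\in\N$ with the following property. Let
\[
G=C_{n_1}^{s_1}\oplus\ldots\oplus C_{n_t}^{s_t}\,,\quad\text{where}\quad t,s_1,\ldots,s_t\in\N \quad\text{and}\quad 1<n_1\mid\ldots\mid n_t=n\,,
\]
and suppose that $s_t\ge n^{ct}$. If $G'$ is an abelian group with $\mathcal L(G')=\mathcal L(G)$, then $G'\cong G$.
\end{theorem}

There is no condition on $t$, on the prime divisors of $n$, or on $s_1,\ldots,s_{t-1}$. In particular, the summand $C_n^{s_t}$ may be an arbitrarily small part of $G$. Theorem \ref{1.1} follows from a result which is valid for every finite class group with at least three elements. We denote by $\mathsf e_i(G)$ the $i$th largest invariant factor of $G$. Thus $\mathsf e_1(G)=\exp(G)$, and $\mathsf e_i(G)=1$ if $i$ exceeds the rank of $G$.

\begin{theorem} \label{1.2}
There is an absolute constant $c\in\N$ with the following property. Let $G$ be a finite abelian group with $|G|\ge3$, with exponent $n$, and with at most $t$ distinct invariant factors greater than one. If $G'$ is an abelian group with $\mathcal L(G')=\mathcal L(G)$, then $G'$ is finite, and we have
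\begin{enumerate}
\item $\exp(G')\le(3n)^{24}$;
\item $\mathsf e_i(G')=\mathsf e_i(G)$ for all $i\ge n^{ct}$.
\end{enumerate}
\end{theorem}

Since one can always take $t\le\log_2 n$, these bounds depend on the exponent only.

\begin{corollary} \label{1.3}
Let $n\ge2$ and $s=n^{c\lfloor\log_2n\rfloor}$.
\begin{enumerate}
\item If $G$ is a finite abelian group of exponent $n$, then $G^k$ and $G\oplus C_n^k$ are characterized by their sets of lengths for all $k\ge s$.
\item Among the isomorphism classes of abelian groups of exponent $n$ and rank at most $R$, the proportion of those characterized by their sets of lengths tends to $1$ as $R\to\infty$.
\item If $G$ is a finite abelian group of exponent $n$ with $|G|\ge3$, then the number of isomorphism classes of abelian groups $G'$ with $\mathcal L(G')=\mathcal L(G)$ is bounded in terms of $n$ alone.
\end{enumerate}
\end{corollary}

These results do not settle the full conjecture. Apart from the bound on the exponent, they give no new information on the largest invariant factors of a general group. The proof yields an explicit but large value of $c$, which we have not tried to optimize.

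We describe the approach. Zhong compared the elasticities of long sets of lengths with difference $d$ with cross numbers of minimal zero-sum sequences. For $d=\mathsf r(G)-1$ he recovered the smallest invariant factor from a cross number (\cite{Zh18b, Zh26}). We follow this idea, but we need it for values of $d$ far below the rank. There one has to bound cross numbers of size comparable to $\mathsf r(G)$ with an error much smaller than $d$, although the maximal cross number of $G$ is unknown. For this purpose we use the {\it two ends} of a long set of lengths instead of its difference. We construct sets which end with a gap of size $d$ and whose initial part is very sparse (Proposition \ref{3.2}). In any group realizing these sets, the gap makes the $d$ largest invariant factors no more useful than the next one, and the sparseness gives the required bound on cross numbers.

Section \ref{2} contains the background. In Section \ref{3} we pass from long sets of lengths to powers of minimal zero-sum sequences, and we give two constructions. The bound on cross numbers (Proposition \ref{4.1}) is the main step and occupies Section \ref{4}. The theorems are deduced in Section \ref{5}.

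\section{Zero-sum sequences and cross numbers: Background} \label{2}

We follow the notation of \cite{GHK}. For integers $a,b$ we put $[a,b]=\{x\in\Z\mid a\le x\le b\}$. For $m\in\N$ we write $q\,\|\,m$ if $q=p^{\mathsf v_p(m)}$ for a prime $p$ dividing $m$, and we set
\[
\kappa(m)=\sum_{q\,\|\,m}\Big(1-\frac1q\Big)\,.
\]
The denominator of $\kappa(m)$ in lowest terms is $m$, so $\kappa$ is injective. We have $\kappa(1)=0$, and $1/2\le\kappa(m)\le m$ for $m\ge2$.

\smallskip\noindent
{\bf Groups.} Let $G$ be a finite abelian group. Then $G\cong\bigoplus_{i\ge1}C_{\mathsf e_i(G)}$ with $\mathsf e_{i+1}(G)\mid\mathsf e_i(G)$ for all $i$. We denote by $\mathsf r(G)$ the rank and by $G_p$ the $p$-primary component of $G$. For a prime power $p^i>1$, let $\mathsf r_{p^i}(G)$ be the number of $j$ with $p^i\mid\mathsf e_j(G)$. This is the rank of the elementary $p$-group $\{g\in p^{i-1}G\mid pg=0\}$. Recall that a minimal generating family of a finite abelian $p$-group $P$ maps to a basis of $P/pP$.

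\smallskip\noindent
{\bf Sequences.} Let $G_0\subset G$. A {\it sequence} over $G_0$ is an element $S=\prod_{g\in G_0}g^{\mathsf v_g(S)}$ of the free abelian monoid $\mathcal F(G_0)$. We write $|S|$ for its length, $\sigma(S)$ for its sum, $\supp(S)$ for its support, and
\[
\mathsf k(S)=\sum_{g\in G_0}\frac{\mathsf v_g(S)}{\ord(g)}
\]
for its {\it cross number}. The sequences with sum zero form the monoid $\mathcal B(G_0)$. Its irreducible elements, called {\it atoms}, are the minimal zero-sum sequences. They form a finite set $\mathcal A(G_0)$, and $\mathsf D(G)$ is the maximal length of an atom over $G$. For $B\in\mathcal B(G)$, let $\mathsf L(B)$ be the set of all $k\in\N_0$ such that $B$ is a product of $k$ atoms. Then $\mathcal L(G)=\{\mathsf L(B)\mid B\in\mathcal B(G)\}$.

If $A,B\in\mathcal B(G)$ and $A\mid B$, then $\mathsf L(B)$ contains a translate of $\mathsf L(A)$. We use this without further mention. If $N\in\N$ is a multiple of $\exp(G)$ and $B\in\mathcal B(G)$, then
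\begin{equation} \label{power}
B^N=\prod_{g\in G}\big(g^{\ord(g)}\big)^{N\mathsf v_g(B)/\ord(g)}\,,\quad\text{and hence}\quad N\mathsf k(B)\in\mathsf L(B^N)\,.
\end{equation}
The set $G_0$ is an {\it LCN-set} if $\mathsf k(X)\ge1$ for all $X\in\mathcal A(G_0)$. In this case $\max\mathsf L(B)\le\mathsf k(B)$ for all $B\in\mathcal B(G_0)$.

Finally, $\Delta_1(G)$ is the set of all $d\in\N$ for which $\mathcal L(G)$ contains arbitrarily long almost arithmetical progressions with difference $d$ (\cite[Definition 4.3.12]{GHK}). We need only the following known facts.

\begin{proposition} \label{2.1}
Let $G$ be a finite abelian group with $|G|\ge3$, exponent $n$, and rank $r$. Let $s$ be maximal with $\mathsf e_s(G)=n$.
\begin{enumerate}
\item $\sum_{i\ge1}(\mathsf e_i(G)-1)<\mathsf D(G)\le n\big(1+\log(|G|/n)\big)\le n^2r$.
\item $\max\Delta_1(G)=\max\{r-1,n-2\}$, and
\[
[1,r-1]\subset\Delta_1(G)\subset\big[1,\max\{r-1,\lfloor n/2\rfloor-1\}\big]\cup[n-s-1,n-2]\,.
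\]
\item Let $G'$ be an abelian group with $\mathcal L(G')=\mathcal L(G)$. Then $G'$ is finite, $\mathsf D(G')=\mathsf D(G)$, and $\Delta_1(G')=\Delta_1(G)$. If $G$ is isomorphic to a subgroup of $G'$, then $G\cong G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1. see \cite[Chapter 5]{GHK} and \cite[Theorem 1.1]{AGP}. For 2. combine \cite[Corollary 4.3.16]{GHK}, \cite[Theorem 1.1]{GZ16}, and \cite[Theorem 1.1]{Zh18a}. For the first part of 3. see \cite[Proposition 7.3.1]{GHK}. The last statement holds because a proper subgroup has a strictly smaller Davenport constant.
\end{proof}

\section{Long sets of lengths and two basic constructions} \label{3}

Let $d\in\N$. We say that a finite nonempty set $L\subset\Z$ has a {\it final gap of size $d$} if all its elements other than $\max L$ are at most $\max L-d$. A subset $G_0$ of a finite abelian group will be called {\it $d$-separated} if it is an LCN-set and if
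\[
\mathsf L\Big(\prod_{g\in I}g^{\ord(g)}\Big)\quad\text{has a final gap of size $d$ for every } I\subset G_0\,.
\]
Note that the maximum of this set of lengths is $|I|$, and that subsets of $d$-separated sets are $d$-separated.

\begin{proposition} \label{3.1}
Let $G$ be a finite abelian group, $N\in\N$ a multiple of $\exp(G)$, $\mathcal K\subset\N$ an infinite set, and $\rho>1$. For each $k\in\mathcal K$, let $L_k\in\mathcal L(G)$ satisfy $\min L_k=k$ and $\max L_k\ge\rho k$, and set $\Gamma=\bigcup_{k\in\mathcal K}(-k+L_k)$. Then there is a nonempty set $\mathcal W\subset\mathcal A(G)$ with the following properties, where $G_1=\bigcup_{W\in\mathcal W}\supp(W)$.
\begin{enumerate}
\item If $A$ is a product of $j$ atoms from $\mathcal W$, not necessarily distinct, then
\[
-j+\mathsf L(A)\subset\Gamma\cap[0,j\mathsf D(G)]\,.
\]
\item If $G_1$ is an LCN-set, then $\mathsf k(W)\ge\rho$ for some $W\in\mathcal W$.
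\item If $d\ge N$ and every $L_k$ has a final gap of size $d$, then $G_1$ is $d$-separated.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $B_k\in\mathcal B(G)$ with $\mathsf L(B_k)=L_k$, a shortest factorization $z_k$ of $B_k$, and a longest factorization $y_k$ of $B_k$. After passing to an infinite subset of $\mathcal K$, we may suppose that the multiplicity of each atom in $z_k$ is either constant or tends to infinity, and likewise for $y_k$. Let $\mathcal W$ be the set of atoms whose multiplicity in $z_k$ tends to infinity. It is nonempty since $z_k$ has length $k$.

1. For large $k$ the given $j$ atoms occur in $z_k$, whence $(k-j)+\mathsf L(A)\subset L_k$. Moreover, $\max\mathsf L(A)\le|A|\le j\mathsf D(G)$.

2. We have $B_k=A_kR$, where $A_k$ is a product of at most $k$ atoms from $\mathcal W$ and $R$ does not depend on $k$. At most $|R|$ atoms of $y_k$ have a term outside $G_1$, and the other ones have cross number at least one. Thus
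\[
\rho k\le\max L_k\le|R|+\mathsf k(B_k)\le2|R|+k\max_{W\in\mathcal W}\mathsf k(W)\,,
\]
and we let $k$ tend to infinity.

3. Let $X$ be an atom whose multiplicity in $y_k$ tends to infinity. If we replace $N$ copies of $X$ in $y_k$ by the factorization in \eqref{power}, then the length changes by $N\mathsf k(X)-N>-d$. Since $L_k$ has a final gap of size $d$, the length does not change at all.

Every $g\in G_1$ occurs in such an atom $X$. Let $P$ be any product of atoms $g^{\ord(g)}$ with $g\in G_1$, repetitions allowed. Repeating the above replacement we obtain, for large $k$, a longest factorization of $B_k$ which contains these $\mathsf k(P)$ atoms. Hence
\[
\big(\max L_k-\mathsf k(P)\big)+\mathsf L(P)\subset L_k\,.
\]
Therefore $\max\mathsf L(P)=\mathsf k(P)$, and $\mathsf L(P)$ has a final gap of size $d$. Taking $P=U^N$ with $U\in\mathcal A(G_1)$ we get $N\le N\mathsf k(U)$, so $G_1$ is an LCN-set.
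\end{proof}

The sequence in the next proof is a variant of the classical example of an atom with large cross number (see \cite{KZ91} and \cite[Section 3]{Zh18b}). We need a description of both ends of the sets of lengths of its powers.

\begin{proposition} \label{3.2}
Let $m\ge2$, $d\in\N$, and $\tau\in\N_0$. Let $l_1,\ldots,l_\tau\ge2$ be divisors of $m$, let $u_1,\ldots,u_\tau\in\N$, and put $l_0=m$, $u_0=d$, and $\lambda=\sum_{j=0}^\tau u_j\kappa(l_j)$. Then there is an atom $V$ over $C_m\oplus\bigoplus_{j=0}^\tau C_{l_j}^{u_j}$ such that the following statements hold for every $k\in m\N$.
\begin{enumerate}
\item $\min\mathsf L(V^k)=k$, $\max\mathsf L(V^k)=(1+\lambda)k$, and $\mathsf L(V^k)$ has a final gap of size $d$.
\item Every $\gamma\in-k+\mathsf L(V^k)$ has the form $\gamma=\sum_{j=0}^\tau a_ju_j$ with integers $0\le a_j\le2m\gamma/\lambda$.
\end{enumerate}
\end{proposition}

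\begin{proof}
Let $f$ generate the first summand $C_m$, and let $(e_1,\ldots,e_s)$ be a basis of $\bigoplus_{j=0}^\tau C_{l_j}^{u_j}$ such that each $q_i=\ord(e_i)$ is a prime power. We set $e_0=f+e_1+\ldots+e_s$ and $\phi_q(h)=\lceil h/q\rceil-h/q$. A sequence $S$ over $\{f,e_0,\ldots,e_s\}$ has sum zero if and only if $m\mid\mathsf v_{e_0}(S)+\mathsf v_f(S)$ and $q_i\mid\mathsf v_{e_0}(S)+\mathsf v_{e_i}(S)$ for all $i\in[1,s]$. Hence the atoms over this set are $e_1^{q_1},\ldots,e_s^{q_s}$ and
\[
V_h=e_0^hf^{m-h}\prod_{i=1}^se_i^{q_i\phi_{q_i}(h)}\quad\text{for } h\in[0,m]\,.
\]
Let $V=V_1$. Every factorization of $V^k$ has the form
\[
V_{h_1}\cdot\ldots\cdot V_{h_k}\prod_{i=1}^s(e_i^{q_i})^{a(q_i)}\,,\quad\text{where}\quad\sum_{\nu=1}^kh_\nu=k\quad\text{and}\quad a(q)=\sum_{\nu=1}^k\big(\phi_q(1)-\phi_q(h_\nu)\big)\,.
\]
Its length is $k+\gamma$ with
\[
\gamma=\sum_{i=1}^sa(q_i)=k\lambda-\sum_{i=1}^s\sum_{\nu=1}^k\phi_{q_i}(h_\nu)\,.
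\]

1. We have $0\le\gamma\le k\lambda$. The value $0$ is attained if all $h_\nu=1$. The value $k\lambda$ is attained if all $h_\nu\in\{0,m\}$, which is possible since $m\mid k$. If some $h_\nu\notin\{0,m\}$, then $q\nmid h_\nu$ for some $q\,\|\,m$. Since $q\mid k$, the sum $\sum_\nu\phi_q(h_\nu)$ is a positive integer. At least $d$ of the $q_i$ are equal to $q$, and thus $\gamma\le k\lambda-d$.

2. We have $\gamma=\sum_ja_ju_j$ with $a_j=\sum_{q\,\|\,l_j}a(q)\in\N_0$. Let $z$ be the number of $\nu$ with $h_\nu=0$. Since the $h_\nu$ have mean value $1$, at most $2z$ of them differ from $1$. Each summand of $a(q)$ is nonnegative and less than $1$. It vanishes if $h_\nu=1$, and it equals $1-1/q$ if $h_\nu=0$. Hence $z(1-1/q)\le a(q)\le2z$. It follows that $\gamma\ge z\lambda$ and $a_j\le2mz\le2m\gamma/\lambda$.
\end{proof}

The second construction shows that, in the initial part of a set of lengths, one cyclic summand of large order can imitate three summands of order $p$.

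\begin{proposition} \label{3.3}
Let $p$ be a prime, and let $a,s,b,n,y_0\in\N$ satisfy $a\ge3$, $b\ge10p^2y_0$, and $n\ge b^3$. Then there is an atom $V$ over $C_p^a\oplus C_n^s$ such that the following statements hold for every $k\in2\N$.
\begin{enumerate}
\item $\min\mathsf L(V^k)=k$ and $\max\mathsf L(V^k)\ge2k$.
\item Every $\gamma\in-k+\mathsf L(V^k)$ with $\gamma\le(a-2)y_0/2$ is divisible by $a+3s-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(e_1,\ldots,e_a,f_1,\ldots,f_s)$ be a basis with $\ord(e_i)=p$ and $\ord(f_l)=n$. We put $Q_l=\{f_l,bf_l,b^2f_l\}$ and $Q=Q_1\cup\ldots\cup Q_s$. Since $n\ge b^3$, a relation $\sum_{h\in Q_l}c_hh=0$ with integers $|c_h|<b$ is trivial. We define
\[
e_0=\sum_{i=1}^ae_i+\sum_{h\in Q}h\qquad\text{and}\qquad V=e_0\prod_{i=1}^ae_i^{p-1}\prod_{h\in Q}h^{p-1}(-ph)\,.
\]
Then $\sigma(V)=0$, and the elements $e_0$, $e_i$, $h$, $-ph$ are pairwise distinct. For $X\in\mathcal A(\supp(V))$, let $|X|_l$ be the number of terms of $X$ of the form $h$ or $-ph$ with $h\in Q_l$. Projecting onto $\langle f_l\rangle$ we see that $\mathsf v_{e_0}(X)+p|X|_l<b$ implies
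\begin{equation} \label{formal}
\mathsf v_{e_0}(X)+\mathsf v_h(X)=p\,\mathsf v_{-ph}(X)\quad\text{for all } h\in Q_l\,.
\end{equation}
In particular, if $\mathsf v_{e_0}(X)=1$, then $|X|_l\ge3p$. Indeed, otherwise \eqref{formal} would apply and give $\mathsf v_h(X)\ge p-1$ and $\mathsf v_{-ph}(X)\ge1$ for each $h\in Q_l$.

Let $k\in\N$, and consider a factorization of $V^k$ of length $k+\gamma$. Suppose that exactly $k-y$ of its atoms contain $e_0$, with multiplicities $j_1,\ldots,j_{k-y}$. Then $\sum_\nu(j_\nu-1)=y$. For $i\in[1,a]$, the $\nu$th of these atoms contains $p\lceil j_\nu/p\rceil-j_\nu$ copies of $e_i$, and the remaining copies of $e_i$ form atoms $e_i^p$. Hence $e_i^p$ occurs exactly
\[
\sum_\nu\big(j_\nu-\lceil j_\nu/p\rceil\big)\ge y/2
\]
times, and so
\begin{equation} \label{lower}
\gamma\ge(a-2)y/2\,.
\end{equation}

Suppose that $y\le y_0$. At least $k-2y$ atoms contain $e_0$ exactly once, and the numbers $|X|_l$ add up to $3pk$. Thus every atom $X$ of the factorization satisfies $|X|_l\le3p(2y+1)$ and $\mathsf v_{e_0}(X)\le y+1$. Since $y+1+3p^2(2y+1)<10p^2y_0\le b$, it satisfies \eqref{formal} for all $l$.

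Consequently, if $\mathsf v_{e_0}(X)\ge p$, then $X$ is divisible by, and hence equal to, the zero-sum sequence $e_0^p\prod_{h\in Q}(-ph)$. Similarly, if $\mathsf v_h(X)\ge p$, then $X=h^p(-ph)$. Therefore $j_\nu\le p$ for all $\nu$, each atom containing $e_0$ contains each $-ph$ exactly once, and all other atoms are of the form $e_i^p$ or $h^p(-ph)$. Each of these $a+3s$ atoms occurs exactly $y$ times, and we obtain $\gamma=(a+3s-1)y$.

For $k=1$ we have $y=0$, so $V$ is an atom. Together with \eqref{lower}, this proves 2. and $\min\mathsf L(V^k)=k$. Finally, $e_1^p\cdot\ldots\cdot e_a^p$ is a proper divisor of $V^2$, whence $\max\mathsf L(V^2)\ge a+1\ge4$.
\end{proof}

\section{An upper bound for cross numbers} \label{4}

This section is devoted to the following result. Its second part is the main step of the paper.

\begin{proposition} \label{4.1}
Let $G$ be a finite abelian group, $N\ge2$ a multiple of $\exp(G)$, $d\in\N$, and $m=\mathsf e_{d+1}(G)$. Let $W\in\mathcal A(G)$ be such that $\mathsf k(W)>1$ and $\supp(W)$ is $d$-separated, and set
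\[
\Theta=\big\{\ell-\ell'\ \big|\ \ell,\ell'\in\mathsf L(W^{2N^2})\big\}\,.
\]
\begin{enumerate}
\item If $d\ge\mathsf r(G)$, then $\Theta\cap[1,N-1]\ne\emptyset$.
\item Let $M,J\in\N$ with $|\Theta|\le M$. Suppose that no nonzero integer of the form $\theta+N\ell$, with $\theta\in\Theta$ and $\ell\in[1,M]$, is divisible by $p^J$ for a prime $p\mid N$. Then
\[
\mathsf k(W)\le(d+1)\kappa(m)+\sum_{i>d+1}\kappa\big(\mathsf e_i(G)\big)+3JN^2M^2\,.
\]
\end{enumerate}
\end{proposition}

The error term does not involve the rank of $G$. We first show that a long sequence over an elementary $p$-group has zero-sum subsequences of many different lengths, unless these lengths are highly divisible by $p$. The argument is of a well-known type; compare Olson's proof in \cite{Ol69} and Ward's bound for divisible codes \cite{Wa92}.

\begin{lemma} \label{4.2}
Let $p$ be a prime, $r,\mu\in\N_0$, and $g_1,\ldots,g_\mu\in C_p^r$. Let $\mathcal V$ be the set of cardinalities of the nonempty sets $K\subset[1,\mu]$ with $\sum_{\nu\in K}g_\nu=0$. Then
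\[
\mu\le|\mathcal V|+(p-1)\Big(r+\sum_{v\in\mathcal V}\mathsf v_p(v)\Big)\,.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of all $K\subset[1,\mu]$ with $\sum_{\nu\in K}g_\nu=0$, including the empty set. Let $\zeta$ be a primitive $p$th root of unity. For $K_0\subset[1,\mu]$, the orthogonality of the characters $\chi$ of $C_p^r$ gives
\[
p^r\sum_{K\in\mathcal Z,\ K\supset K_0}(-1)^{|K|}=\sum_\chi\ \prod_{\nu\in K_0}\big(-\chi(g_\nu)\big)\prod_{\nu\notin K_0}\big(1-\chi(g_\nu)\big)\,.
\]
The right side is divisible by $(1-\zeta)^{\mu-|K_0|}$ in $\Z[\zeta]$. The polynomial $F=\prod_{v\in\mathcal V}(v-x_1-\ldots-x_\mu)$ is an integral combination of monomials, each involving at most $|\mathcal V|$ variables. Evaluating it at the indicator vectors $\mathbf 1_K$, we find that $(1-\zeta)^{\mu-|\mathcal V|}$ divides
\[
p^r\sum_{K\in\mathcal Z}(-1)^{|K|}F(\mathbf 1_K)=p^r\prod_{v\in\mathcal V}v\,.
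\]
Since $1-\zeta$ is a prime element and $p$ is an associate of $(1-\zeta)^{p-1}$, the assertion follows.
\end{proof}

The first two assertions in the proof below have predecessors in the work of Zhong. In \cite[Section 3]{Zh26} he studies the effect of factors $g^{\ord(g)}$ on maximal lengths, and he uses an auxiliary group related to our $\wG$. Assertion {\bf A2} is a variant of \cite[Lemma 3.7]{Zh18b}. In the setting of \cite{Zh26} the analogue of the kernel $E$ below is cyclic. We have no such information, and {\bf A4} takes its place.

\begin{proof}[Proof of Proposition \ref{4.1}]
Let $G_0=\supp(W)$. We call an atom over $G_0$ {\it light} if its cross number is $1$. The atoms $g^{\ord(g)}$ are light, and every light atom has length at most $N$. A sequence over $G_0$ is called {\it lean} if it is not divisible by a light atom. Thus $W$ is lean, and in a lean sequence every $g$ has multiplicity less than $\ord(g)$.

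Let $\wG$ be the quotient of $\Z^{G_0}$ by the subgroup generated by the multiplicity vectors of the light atoms, and let $\ws\colon\mathcal F(G_0)\to\wG$ be the canonical homomorphism. Then $N\wG=\{0\}$ and $\ws$ is surjective. The sum map induces a homomorphism $\wG\to G$, and we denote its kernel by $E$. So $Z\in\mathcal F(G_0)$ has sum zero if and only if $\ws(Z)\in E$. Cancelling a light atom does not change the value of $\ws$.

For $Z\in\mathcal B(G_0)$ we set
\[
\delta(Z)=\mathsf k(Z)-\max\mathsf L(Z)\,.
\]
By \eqref{power}, both $N\mathsf k(Z)$ and $N\max\mathsf L(Z)$ lie in $\mathsf L(Z^N)$. Hence
\begin{equation} \label{delta}
N\delta(Z)\in\Theta\quad\text{for all } Z\in\mathcal B(G_0) \text{ with } Z\mid W^{2N}\,.
\end{equation}
This applies in particular to all lean zero-sum sequences. We begin with two assertions.

\begin{enumerate}
\item[{\bf A1.}] Let $Z,Z'\in\mathcal B(G_0)$ be lean with $\ws(Z)=\ws(Z')$. Then there are zero-sum sequences $Z=Z_0,Z_1,\ldots,Z_u=Z'$, all dividing $W^{2N}$, such that $|\delta(Z_\nu)-\delta(Z_{\nu-1})|\in\Theta\cap[0,N-1]$ for all $\nu\in[1,u]$.

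\smallskip
\item[{\bf A2.}] $mE=\{0\}$.
\end{enumerate}

{\it Proof of} {\bf A1}. The multiplicity vectors of $Z$ and $Z'$ differ by an integral combination of those of light atoms. Reducing its coefficients modulo $N$, we find light atoms $Y_1,\ldots,Y_v$ with
\[
\mathsf v_g(ZY_1\cdot\ldots\cdot Y_v)\equiv\mathsf v_g(Z')\pmod{\ord(g)}\quad\text{for all } g\in G_0\,.
\]
Multiply $Z$ by $Y_1$, and cancel factors $g^{\ord(g)}$ one at a time as long as possible. Then do the same with $Y_2,\ldots,Y_v$. This process ends at $Z'$. All multiplicities stay below $2N$, so all sequences which occur divide $W^{2N}$. Two consecutive ones are of the form $B$ and $BY$, in some order, where $Y$ is light.

In any factorization of $BY$ we can select at most $|Y|\le N$ atoms whose product is divisible by $Y$. The product of the remaining atoms divides $B$. Thus $\max\mathsf L(BY)\le\max\mathsf L(B)+N$. Since $\max\mathsf L(B)+1\in\mathsf L(BY)$, we obtain
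\[
\delta(B)-\delta(BY)=\max\mathsf L(BY)-\big(\max\mathsf L(B)+1\big)\in\Theta\cap[0,N-1]\,.
\]
This proves {\bf A1}.

\smallskip
{\it Proof of} {\bf A2}. Let $F=\bigoplus_{g\in G_0}\Z/\ord(g)\Z$, and let $C$ be the kernel of the sum map $F\to G$. The canonical map $F\to\wG$ sends $C$ onto $E$. Let $p$ be a prime and $q=p^{\mathsf v_p(m)}$. It suffices to show that $C\cap qF_p$, which contains $qC_p$, is mapped to zero.

We have $qF_p=\bigoplus_{g\in G_0}\langle f_g\rangle$, where $f_g$ is supported on the coordinate $g$. The image of $qF_p$ in $G$ lies in the $p$-group $qG_p$, which has rank at most $d$ by the definition of $m$. Hence this image is generated by the images of the $f_g$ with $g\in I_0$, for some $I_0\subset G_0$ with $|I_0|\le d$. It follows that $C\cap qF_p$ is generated by elements supported on sets of the form $I_0\cup\{g\}$.

Let $x\ne0$ be such an element, with support $I$. Represent $x$ and $-x$ by sequences $Z$ and $Z^*$ in which every $g$ has multiplicity less than $\ord(g)$. These are nonempty zero-sum sequences with $ZZ^*=\prod_{g\in I}g^{\ord(g)}$. Factoring both, we obtain a factorization of $ZZ^*$ of length at least $2>|I|-d$. Since $G_0$ is $d$-separated, its length is $|I|=\mathsf k(ZZ^*)$, and all its atoms are light. Thus $\ws(Z)=0$, which proves {\bf A2}.

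\smallskip
1. If $d\ge\mathsf r(G)$, then $m=1$, and $E=\{0\}$ by {\bf A2}. So {\bf A1} applies to $W$ and the empty sequence. Since $\delta(W)=\mathsf k(W)-1>0$, one of the differences in {\bf A1} is nonzero.

\smallskip
2. For $x\in E$ we define
\[
\|x\|=\min\{\mathsf k(Z)\mid Z\in\mathcal F(G_0),\ \ws(Z)=x\}\,.
\]
The minimum is attained by a lean sequence, and $\|x+x'\|\le\|x\|+\|x'\|$ for all $x,x'\in E$. We need two more assertions.

\begin{enumerate}
\item[{\bf A3.}] If $Z\in\mathcal B(G_0)$ is lean, then $\max\mathsf L(Z)\le M$ and $\mathsf k(Z)\le\|\ws(Z)\|+NM$.

\smallskip
\item[{\bf A4.}] Let $p\mid N$ be a prime, $i\in\N$, and $x\in p^{i-1}E_p$. Then
\[
p\|x\|-\|px\|\le(p-1)\big(\mathsf r_{p^i}(G)+3JNM^2\big)\,.
\]
\end{enumerate}

{\it Proof of} {\bf A3}. Let $Z=X_1\cdot\ldots\cdot X_\ell$ be a longest factorization. No $X_\nu$ is light, so the numbers
\[
\delta(X_1\cdot\ldots\cdot X_j)=\sum_{\nu=1}^j\big(\mathsf k(X_\nu)-1\big)\,,\quad j\in[1,\ell]\,,
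\]
are pairwise distinct. Thus $\ell\le M$ by \eqref{delta}.

Let $Z'$ be lean with $\ws(Z')=\ws(Z)$ and $\mathsf k(Z')=\|\ws(Z)\|$. Along the chain given by {\bf A1}, the function $\delta$ takes at most $M$ values, and it changes by at most $N-1$ in each step. Hence $\delta(Z)\le\delta(Z')+(N-1)M$, and
\[
\mathsf k(Z)=\delta(Z)+\ell\le\mathsf k(Z')+NM\,.
\]
This proves {\bf A3}.

\smallskip
{\it Proof of} {\bf A4}. We may suppose that $x\ne0$. For $g\in G_0$, let $\widetilde g_p$ be the $p$-component of $\ws(g)$. Choose a minimal set $I\subset G_0$ such that the elements $p^{i-1}\widetilde g_p$ with $g\in I$ generate $p^{i-1}\wG_p$. These elements map to a basis of $p^{i-1}\wG_p/p^i\wG_p$.

We claim that every light atom $Y$ over $I$ is a $p^i$th power in $\mathcal F(I)$. Let $p^j$ be the largest power of $p$ dividing all $\mathsf v_g(Y)$, and assume that $j<i$. Multiplying the relation $\sum_{g\in I}\mathsf v_g(Y)\widetilde g_p=0$ by $p^{i-1-j}$, we get a relation among the $p^{i-1}\widetilde g_p$ whose coefficients are not all divisible by $p$. This contradiction proves the claim.

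Since $x$ lies in the subgroup generated by the $\ws(g)$ with $g\in I$, there is a lean $Z\in\mathcal F(I)$ with $\ws(Z)=x$. Removing light atoms from $Z^p$ as long as possible, we write
\[
Z^p=Y_1\cdot\ldots\cdot Y_\mu Z_1\,,
\]
where $Y_1,\ldots,Y_\mu$ are light and $Z_1$ is lean. Then $\ws(Z_1)=px$, and {\bf A3} gives
\begin{equation} \label{mu}
p\|x\|\le p\,\mathsf k(Z)=\mu+\mathsf k(Z_1)\le\mu+\|px\|+NM\,.
\end{equation}
By the claim, $Y_\nu=T_\nu^p$ with a sequence $T_\nu$ which is a $p^{i-1}$th power. Hence $\mathsf k(T_\nu)=1/p$, and $\sigma(T_\nu)$ lies in the group $\{g\in p^{i-1}G\mid pg=0\}$ of rank $\mathsf r_{p^i}(G)$. Moreover, $T_1\cdot\ldots\cdot T_\mu$ divides $Z$.

Let $K\subset[1,\mu]$ be nonempty such that $T=\prod_{\nu\in K}T_\nu$ has sum zero. Then $T$ is lean, and
\[
\frac Np\,|K|=N\mathsf k(T)=N\delta(T)+N\max\mathsf L(T)\,.
\]
By \eqref{delta} and {\bf A3}, this positive integer has the form $\theta+N\ell$ with $\theta\in\Theta$ and $\ell\in[1,M]$. So there are at most $M^2$ possibilities for $|K|$, and none of them is divisible by $p^J$. Lemma \ref{4.2}, applied to $\sigma(T_1),\ldots,\sigma(T_\mu)$, yields
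\[
\mu\le M^2+(p-1)\big(\mathsf r_{p^i}(G)+JM^2\big)\,.
\]
Together with \eqref{mu}, this proves {\bf A4}.

\smallskip
By {\bf A2} we can write $\ws(W)=\sum_{p\mid m}w_p$, where $w_p\in E_p$ and $p^{\mathsf v_p(m)}w_p=0$. We apply {\bf A4} to $x=p^{i-1}w_p$, divide by $p^i$, and sum over $i\in[1,\mathsf v_p(m)]$. The left side telescopes, and we obtain
\[
\|w_p\|\le\sum_{i=1}^{\mathsf v_p(m)}\frac{p-1}{p^i}\,\mathsf r_{p^i}(G)+3JNM^2\,.
\]
Furthermore,
\[
\sum_{p\mid m}\sum_{i=1}^{\mathsf v_p(m)}\frac{p-1}{p^i}\,\mathsf r_{p^i}(G)=\sum_{j\ge1}\kappa\big(\gcd(m,\mathsf e_j(G))\big)=(d+1)\kappa(m)+\sum_{j>d+1}\kappa\big(\mathsf e_j(G)\big)\,.
\]
By {\bf A3} we have $\mathsf k(W)\le\sum_{p\mid m}\|w_p\|+NM$. Since $m$ has at most $N-1$ prime divisors, the assertion follows.
\end{proof}

\section{Characterization of the system $\mathcal L(C_{n_1}^{s_1}\oplus\ldots\oplus C_{n_t}^{s_t})$} \label{5}

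In order to apply Proposition \ref{4.1} to either of two groups with the same system, we need a common bound for their exponents. Proposition \ref{2.1} only gives a bound which grows with the rank, so we first remove this dependence.

\begin{proposition} \label{5.1}
Let $G$ and $G'$ be finite abelian groups with $|G|\ge3$ and $\mathcal L(G)=\mathcal L(G')$, and let $n=\exp(G)$. Then $\exp(G')\le(3n)^{24}$.
\end{proposition}

\begin{proof}
We set $r=\mathsf r(G)$, $r'=\mathsf r(G')$, and $n'=\exp(G')$, and we assume to the contrary that $n'>(3n)^{24}$. By Proposition \ref{2.1} we have
\[
r-1=\max\{r'-1,n'-2\}\quad\text{and}\quad\mathsf D(G')=\mathsf D(G)\le n^2r\,.
\]
In particular, $r\ge(3n)^{24}$. We first show that there is an $s\in[1,n^2]$ with $\mathsf e_s(G')=n'$ and $r'\ge r-s$.

\smallskip\noindent
CASE 1: \ $r'=r$. We take $s=1$.

\smallskip\noindent
CASE 2: \ $r'<r$. Then $n'=r+1$. Let $s$ be maximal with $\mathsf e_s(G')=n'$. From $sr<\mathsf D(G')$ we get $s<n^2$. The number $r-s-1=n'-s-2$ lies in $\Delta_1(G)=\Delta_1(G')$ and exceeds $n'/2$. Thus Proposition \ref{2.1}.2, applied to $G'$, shows that $r-s-1\le r'-1$.

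\smallskip
Let $a=r-2s$, and let $p$ be a prime divisor of $\mathsf e_{r'}(G')$. Since $a\le r'-s$, the group $G'$ has a subgroup isomorphic to $C_p^a\oplus C_{n'}^s$. We have $a-2\ge r/2$, and $(p-1)a<n^2r$ implies that $p\le2n^2$. Hence Proposition \ref{3.3} applies to this subgroup with $y_0=8n^4$ and $b=(3n)^8$. It provides sets $L_k\in\mathcal L(G')=\mathcal L(G)$ for $k\in2\N$. Note that
\[
(a-2)y_0/2\ge2n^2\mathsf D(G)\quad\text{and}\quad d:=a+3s-1\ge r>n\,.
\]
Let $\mathcal W\subset\mathcal A(G)$ and $G_1$ be given by Proposition \ref{3.1}, with $N=n$ and $\rho=2$. By Propositions \ref{3.1}.1 and \ref{3.3}.2, the following holds.
\begin{enumerate}
\item[$(*)$] If $B\in\mathcal B(G)$ divides a product of at most $2n^2$ atoms from $\mathcal W$, then all elements of $\mathsf L(B)$ are congruent modulo $d$.
\end{enumerate}

Suppose that $X\in\mathcal A(G_1)$ has $\mathsf k(X)<1$. Then $|X^n|<n^2$, so $(*)$ applies to $X^n$. But $\mathsf L(X^n)$ contains $n$ and $n\mathsf k(X)$, whose difference lies in $[1,n-1]$. This is impossible, and hence $G_1$ is an LCN-set.

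By Proposition \ref{3.1}.2 there is a $W\in\mathcal W$ with $\mathsf k(W)\ge2$. Applying $(*)$ to the zero-sum divisors of $W^{2n^2}$, we see that $\supp(W)$ is $d$-separated and that the set $\Theta$ of Proposition \ref{4.1} is contained in $d\Z$. This contradicts Proposition \ref{4.1}.1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
The group $G'$ is finite by Proposition \ref{2.1}.3, and 1. is Proposition \ref{5.1}. Let $N$ be the least common multiple of the two exponents. Then $2\le N\le n(3n)^{24}\le n^{73}$.

To prove 2., we may suppose that $G\not\cong G'$. Let $d\in\N_0$ be maximal such that $m=\mathsf e_{d+1}(G)$ and $m'=\mathsf e_{d+1}(G')$ are distinct. We shall show that
\begin{equation} \label{goal}
d\le N^{105t}\,.
\end{equation}
Then $d+1<N^{106t}\le n^{8000t}$, which gives the assertion with $c=8000$.

By the choice of $d$ we have
\[
\bigoplus_{i>d+1}C_{\mathsf e_i(G)}\cong\bigoplus_{i>d+1}C_{\mathsf e_i(G')}\cong\bigoplus_{j=1}^\tau C_{l_j}^{v_j}\,,
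\]
where $\tau\in[0,t]$, $v_j\in\N$, and each $l_j\ge2$ divides both $m$ and $m'$. From here on we use only this description, the equality of the systems, and the fact that both exponents divide $N$. These conditions are symmetric in $G$ and $G'$. Since $\kappa(m)$ and $\kappa(m')$ are distinct elements of $\frac1N\Z$, we may therefore suppose that
\[
\kappa(m')\ge\kappa(m)+1/N\,.
\]
In particular, $m'\ge2$. We set
\[
A=16N^5\,,\qquad M=(2A+1)^{t+1}\le N^{22t}\,,\qquad\text{and}\qquad w=NM^2\,.
\]
If $d\le tw$, then \eqref{goal} holds. So we suppose that $d>tw$, and we let $J$ be the least integer with $2^J>d^2$. To satisfy the divisibility condition in Proposition \ref{4.1}.2, we lower the multiplicities $v_j$ slightly. We put $u_0=d$.

\begin{enumerate}
\item[{\bf A.}] There are $u_1,\ldots,u_\tau\in\N$ with $v_j-w<u_j\le v_j$ such that no nonzero integer of the form
\begin{equation} \label{form}
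\sum_{j=0}^\tau a_ju_j+N\ell\,,\quad\text{with}\quad a_0,\ldots,a_\tau\in[-A,A]\quad\text{and}\quad\ell\in[1,M]\,,
\end{equation}
is divisible by $p^J$ for a prime $p\mid N$.
\end{enumerate}

{\it Proof of} {\bf A}. We call an index $j\in[1,\tau]$ {\it free} if $v_j>d$. For the free indices we choose $u_j\in[v_j-w+1,v_j]$ uniformly and independently, and for the other indices $j\in[1,\tau]$ we put $u_j=v_j$. Fix $a_0,\ldots,a_\tau$, $\ell$, and $p$.

If $a_j=0$ for all free $j$, then the absolute value of \eqref{form} is at most $(t+1)Ad+NM\le2Md\le d^2<p^J$, and there is nothing to check. Suppose that $a_j\ne0$ for some free $j$, and fix all $u_i$ with $i\ne j$. Two choices of $u_j$ give values of \eqref{form} whose difference is nonzero and has absolute value less than $Aw<d^2<p^J$. So at most one of the $w$ choices gives a multiple of $p^J$.

There are fewer than $NM^2=w$ tuples $(a_0,\ldots,a_\tau,\ell,p)$. Hence the probability that the condition fails is less than one, which proves {\bf A}.

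\smallskip
The group $G'$ has a subgroup isomorphic to $C_{m'}^{d+1}\oplus\bigoplus_{j=1}^\tau C_{l_j}^{u_j}$. Proposition \ref{3.2}, with $m'$ in place of $m$ and with
\[
\lambda=d\kappa(m')+\sum_{j=1}^\tau u_j\kappa(l_j)\,,
\]
provides sets $L_k\in\mathcal L(G')=\mathcal L(G)$ for $k\in m'\N$. We apply Proposition \ref{3.1} to these sets and to the group $G$. Since $d\ge N$, we obtain an atom $W\in\mathcal W\subset\mathcal A(G)$ such that
\[
\supp(W)\ \text{is $d$-separated}\quad\text{and}\quad\mathsf k(W)\ge1+\lambda\,.
\]
Next we note that
\[
\mathsf r(G)\le d+1+\sum_{j=1}^\tau v_j\le tw+1+\sum_{j=0}^\tau u_j\le2\sum_{j=0}^\tau u_j\le4\lambda\,,
\]
whence $\mathsf D(G)\le4N^2\lambda$. By Proposition \ref{3.1}.1, every $\gamma\in-2N^2+\mathsf L(W^{2N^2})$ lies in some $-k+L_k$ and satisfies $\gamma\le8N^4\lambda$. By Proposition \ref{3.2}.2, it has the form $\sum_{j=0}^\tau a_ju_j$ with $a_j\in[0,A]$. Thus the set $\Theta$ of Proposition \ref{4.1} satisfies
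\[
\Theta\subset\Big\{\sum_{j=0}^\tau a_ju_j\ \Big|\ a_0,\ldots,a_\tau\in[-A,A]\Big\}\,,\quad\text{and hence}\quad|\Theta|\le M\,.
\]
In view of {\bf A}, Proposition \ref{4.1}.2 applies and gives
\[
d\kappa(m')+\sum_{j=1}^\tau u_j\kappa(l_j)<\mathsf k(W)\le(d+1)\kappa(m)+\sum_{j=1}^\tau v_j\kappa(l_j)+3JN^2M^2\,.
\]
Therefore
\[
\frac dN\le d\big(\kappa(m')-\kappa(m)\big)\le N+twN+3JN^2M^2\le5tJN^2M^2\,.
\]
Since $J\le2\log_2d+1\le4\sqrt d$, we conclude that $d\le400t^2N^6M^4\le N^{105t}$. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Let $c$ be as in Theorem \ref{1.2} and $i_0=n^{ct}$. Then $G'$ is finite, and $\mathsf e_i(G')=\mathsf e_i(G)$ for all $i\ge i_0$. Since $s_t\ge i_0$, we have $\mathsf e_{i_0}(G')=\mathsf e_{i_0}(G)=n$. Hence $\mathsf e_i(G)=n$ divides $\mathsf e_i(G')$ for all $i\le i_0$. Thus $G$ is isomorphic to a subgroup of $G'$, and Proposition \ref{2.1}.3 shows that $G\cong G'$.
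\end{proof}

\begin{proof}[Proof of Corollary \ref{1.3}]
A group of exponent $n$ has at most $\lfloor\log_2n\rfloor$ distinct invariant factors greater than one. By Theorem \ref{1.1}, it is characterized by its sets of lengths if it has a subgroup isomorphic to $C_n^s$. This proves 1.

A group of exponent $n$ and rank at most $R$ is given by a choice of integers $R\ge\mathsf r_p\ge\ldots\ge\mathsf r_{p^e}\ge1$ for each $p^e\,\|\,n$. It contains $C_n^s$ if and only if $\mathsf r_{p^e}\ge s$ for each $p^e\,\|\,n$. For $R\ge s$, the proportion of such groups is
\[
\prod_{p^e\,\|\,n}\binom{R-s+e}{e}\Big/\binom{R-1+e}{e}\,,
\]
which tends to $1$. This proves 2.

Finally, by Theorem \ref{1.2}, a group $G'$ as in 3. is determined by $G$ and by the numbers $\mathsf e_1(G'),\ldots,\mathsf e_s(G')\in[1,(3n)^{24}]$.
\end{proof}

\end{document}
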